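\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\RR}{\mathcal R}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\sw}{\mathsf w}
\newcommand{\by}{\mathbf y}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\dist}{dist}

\title[Blow-up for a system of periodic qDNLS]{Finite time blow-up with arbitrarily small mass for a system of periodic quadratic derivative nonlinear Schr\"odinger equations}
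\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Colin--Colin system of quadratic derivative Schr\"odinger equations on $\T^d$, $d\ge2$. For an open set of coefficients at which the system is locally well-posed, we construct $C^\infty$ solutions which blow up in finite time, although their mass and a H\"older norm stay arbitrarily small. The gradient diverges at the same rate on every open set. The singularity is produced by an infinite cascade of resonant three-wave interactions. In particular, on $\T^2$, where the mass is critical, global existence for small mass fails without the sign condition on the coefficients.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{sys}
\begin{cases}
(i\partial_t+\al\Delta)u=-(\nabla\cdot w)v,\\
(i\partial_t+\be\Delta)v=-(\nabla\cdot\overline w)u,\\
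(i\partial_t+\ga\Delta)w=\nabla(u\cdot\overline v)
\end{cases}
\end{equation}
on $\T^d=(\R/2\pi\Z)^d$. The coefficients are nonzero real numbers, and $u,v,w$ take values in $\C^d$. The system goes back to the work of Colin and Colin \cite{CC} on laser-plasma interaction. We write $U=(u,v,w)$. Smooth solutions conserve the mass $2\|u\|_{L^2}^2+\|v\|_{L^2}^2+\|w\|_{L^2}^2$ and an energy with quadratic part
\[
\al\|\nabla u\|_{L^2}^2+\be\|\nabla v\|_{L^2}^2+\ga\|\nabla w\|_{L^2}^2.
\]
The scaling $U_L(t,x)=L^{-1}U(L^{-2}t,L^{-1}x)$ preserves the mass when $d=2$. Our aim is to show that solutions of very small mass and amplitude can become singular when the energy is indefinite.

First, we recall what is known about \eqref{sys}. For the Euclidean problem, see \cite{Hi,HK,HKO21,HKO22,Ak,HI}. Put $\mu=\be\ga-\al(\be+\ga)$. In the resonant case
\[
\mu<0,\qquad(\al-\ga)(\be+\ga)\ne0,
\]
Hirayama, Kinoshita, and Okamoto \cite{HKO} proved local well-posedness in $H^s(\T^d)$ for $s>\max\{1,\frac d2-1\}$, and also for $s=1$ if $d\le2$. When $d\le2$ and $\al,\be,\ga$ have the same sign, they deduced global existence for small data in $H^1$. On $\T^2$ it is enough for this that the mass be small, because the cubic part of the energy is $O(\|U\|_{L^2}\|U\|_{H^1}^2)$. For $\be+\ga=0$ the problem is ill-posed \cite{HKO}, and local solutions need not exist \cite{KO}. These results leave open the global behavior in the resonant case with coefficients of different signs. We know of no earlier blow-up result for \eqref{sys} on a torus in the range where it is well-posed.

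Next, we mention related work on frequency cascades. Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT} obtained large finite growth of Sobolev norms for the cubic Schr\"odinger equation on $\T^2$ by following a chain of heteroclinic orbits of a resonant system; see also \cite{GK,GG}. Unbounded growth in infinite time was proved in \cite{Ha,HPTV} for related models, and recently by Chen \cite{Ch1,Ch2} for the half-wave equation on $\T$ and the cubic Schr\"odinger equation on $\T^2$. Cascades which end in finite time are known for shell models \cite{KP,Pa,Kim} and in fluid dynamics \cite{Tao,CM,Zh}. Blow-up for other derivative Schr\"odinger equations has been obtained from explicit transformations or integrability \cite{OS,CL}. Here the resonant cascade of a semilinear Hamiltonian dispersive system reaches infinite frequency in finite time.

Now we state the result. We call $(\al,\be,\ga)$ \emph{nondegenerate} if $\mu<0$, if $(\al-\be)(\al-\ga)(\be+\ga)\ne0$, and if, with $\varrho=\sqrt{-\mu}$, none of the numbers
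\begin{equation}\label{nd}
\frac{2\be}{\be+\ga},\ \ \frac\al\varrho,\ \ \frac{\be\pm\varrho}{\be+\ga},\ \ \frac{\be(\varrho\pm\ga)}{\varrho(\be+\ga)},\ \
\frac{2\al}{\al-\be},\ \ \frac{\al\pm\varrho}{\al-\be},\ \ \frac{2\al}{\al-\ga},\ \ \frac{\al\pm\varrho}{\al-\ga}
\end{equation}
is an integer. Such triples form an open subset of full measure in $\{\mu<0\}$.

\begin{thm}\label{main}
Let $d\ge2$, and let $\al_0,\be_0\in\R\setminus\{0\}$ satisfy $\al_0\ne\pm\be_0$. For every nondegenerate $(\al,\be,\ga)$ sufficiently close to $(\al_0,\be_0,-\be_0)$ there is $\vartheta>0$ with the following property. For every $\eps>0$ there are $T\in(0,\eps)$ and a solution $U\in C^\infty([0,T)\times\T^d)$ of \eqref{sys} such that
\begin{enumerate}
\item[(i)] $\sup_{0\le t<T}\|U(t)\|_{C^\vartheta(\T^d)}\le\eps$;
\item[(ii)] for every nonempty open set $O\subset\T^d$ and every $1\le q\le\infty$,
\[
\|\nabla U(t)\|_{L^q(O)}\sim\frac{|\log(T-t)|^{9/8}}{T-t}\qquad\text{for $t$ close to $T$},
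\]
with constants depending on $O$ and the coefficients.
\end{enumerate}
In particular, $\|U(t)\|_{H^1}\to\infty$ as $t\to T$.
\end{thm}

\begin{rem}
The coefficients in Theorem \ref{main} form an open set, and the local theory of \cite{HKO} applies to all of them. Hence global existence for small mass on $\T^2$ fails once the sign condition is dropped. By scaling, for $d=2$, any $s\ge0$, any $\eps>0$, and all large $L$, there are smooth data on $(\R/2\pi L\Z)^2$ with $H^s$ norm less than $\eps$ which blow up in finite time.
\end{rem}

\begin{rem}
On the fixed torus our data are not small in $H^1$. We do not treat $d=1$ or coefficients far from the plane $\be+\ga=0$, and we make no claim about stability. The exponent $9/8$ is a convenient choice.
\end{rem}

We describe the proof. In one step of the cascade, a Fourier mode of $u$ decays into two pairs of modes of $v$ and $w$. One member of each pair then recombines into a new mode of $u$. The amplitude is divided by $\sqrt2$, while the frequency is multiplied by a large factor. Thus the durations of the steps are summable.

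The main difficulty comes from the smoothness of the data. The pairs of frequency $N$ are initially smaller than every power of $N$, so they need a superpolynomial amplification. The errors of the resonant approximation are only polynomially small, and the same instabilities act on them. We use two devices against this.
\begin{enumerate}
\item At each step we add four weak, slightly detuned pairs. Their intensities serve as controls which cancel the unstable part of the error on the modes of the cascade.
\item We choose the frequencies at random, so that no other mode is amplified at many steps. This property is encoded in a time dependent Fourier weight.
\end{enumerate}

Several ingredients have precedents. The use of generations of resonant modes comes from \cite{CKSTT}, and approximate resonances appear in \cite{GG}. Small high frequency seeds are amplified successively in \cite{CM,Pa}. Auxiliary harmonics compensate for frequency shifts in \cite{Ch2}. Our linear analysis follows the method of Palmer and Lin \cite{Pal,Lin}, and the exclusion of repeated resonances is in the spirit of \cite{FS}.

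\medskip
\noindent{\bf Notation.}
We identify $\R^2$ with $\C$ and write $\xi\cdot\eta$ for the real inner product. We set
\[
\La=\frac\be{\be+\ga},\qquad R=\frac{\varrho\operatorname{sgn}\be}{\be+\ga},\qquad r=\frac\mu{\al(\be+\ga)}.
\]
As the coefficients tend to $(\al_0,\be_0,-\be_0)$, we have $|\La|\to\infty$, $R/\La\to1$, and $r/R\to-\be_0/\al_0$. Constants $C,c>0$ depend only on $(\al_0,\be_0)$. We first fix the coefficients with $|\La|$ large, and then a large integer $n_0$. The symbols $\lesssim$, $\sim$, $O(\cdot)$, $o(\cdot)$ may depend on the coefficients, but not on $n_0$. Finally,
\[
a_n=2^{-n/2},\quad\tau_n=n^{9/8},\quad L_n=\lceil\log^2n\rceil,\quad M=(\log|\La|)^4,\quad\theta=\tfrac1{30}.
\]

Section \ref{s2} treats one step of the cascade. The frequencies are chosen in Section \ref{s3}. Section \ref{s4} contains the approximate solution and the weight. We prove the estimates in Section \ref{s5} and the theorem in Section \ref{s6}.

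\section{A finite dimensional model and its properties}\label{s2}

It is enough to treat $d=2$, since a solution on $\T^2$, completed by zero components, is a solution on $\T^d$. We look for $u$ and $v$ parallel to the first coordinate vector, with Fourier coefficients $e^{-i\al|\xi|^2t}u_\xi$ and $e^{-i\be|\eta|^2t}v_\eta$. We take $w$ with mean zero and Fourier coefficients $e^{-i\ga|\zeta|^2t}w_\zeta$ times the unit vector $\zeta/|\zeta|\in\R^2$. Then \eqref{sys} becomes
\begin{equation}\label{four}
\dot u_\xi=-\sum|\zeta|e^{i\Omega t}v_\eta w_\zeta,\quad
\dot v_\eta=\sum|\zeta|e^{-i\Omega t}u_\xi\overline{w_\zeta},\quad
\dot w_\zeta=\sum|\zeta|e^{-i\Omega t}u_\xi\overline{v_\eta}.
\end{equation}
The sums run over $\xi=\eta+\zeta$, and
\[
\Omega=\Omega(\eta,\zeta)=\al|\eta+\zeta|^2-\be|\eta|^2-\ga|\zeta|^2.
\]
A \emph{mode} consists of a type ($u$, $v$, or $w$) and a frequency. A \emph{triad} consists of three modes of types $u,v,w$ with frequencies $\eta+\zeta,\eta,\zeta$.

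One step is modelled by the following system for $h=(p,v_1,w_1,v_2,w_2,q)\in\C^6$:
\begin{equation}\label{model}
\begin{aligned}
p'&=-\la_1v_1w_1-v_2w_2,&v_1'&=\la_1p\overline{w_1}+q\overline{w_2},&w_1'&=\la_1p\overline{v_1},\\
q'&=-v_1w_2,&v_2'&=p\overline{w_2},&w_2'&=p\overline{v_2}+q\overline{v_1}.
\end{aligned}
\end{equation}
It has the equilibria $h^-=(1,0,0,0,0,0)$ and $h^+=2^{-1/2}(0,0,1,-1,0,1)$. Let $A^\pm$ be the real linear linearizations there. For $\la_1$ near $1$, each is the direct sum of a zero block and a hyperbolic block.

Indeed, the hyperbolic block of $A^-$ acts on $(v_1,w_1,v_2,w_2)$ and has eigenvalues $\pm\la_1,\pm1$. That of $A^+$ acts on $(p,v_1,w_2)$. When $\la_1=1$, its eigenvalues on real vectors are $2^{-1/2}$ and the two roots of $z^2+2^{-1/2}z+1$. The latter belong to the plane $v_1=-w_2$. On imaginary vectors the signs are reversed.

\begin{lemm}\label{het}
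For $\la_1$ near $1$, \eqref{model} has a real solution $H$, continuous in $\la_1$, which tends to $h^\pm$ exponentially as $s\to\pm\infty$, uniformly in $\la_1$.
\end{lemm}

\begin{proof}
Let $\la_1=1$, and put $v_1=-w_2=v$, $w_1=-v_2=w$. Then
\[
p'=-2vw,\qquad v'=pw-qv,\qquad w'=pv,\qquad q'=v^2.
\]
Take the branch of the unstable manifold of $h^-$ on which $v,w>0$ near $-\infty$. It satisfies $p^2+2w^2=1$ and $w^2=v^2+q^2$. Hence $q$ increases to a positive limit and $w\ge q>0$. Since $v\in L^2$ and all derivatives are bounded, $v$ and $v'$ tend to zero. Thus $p\to0$, and the orbit tends to $h^+$.

For every $\la_1$, the two dimensional real unstable manifold of $h^-$ lies in the invariant set
\[
\Sigma=\{h\in\R^6:\ p^2+w_1^2+v_2^2=1,\ w_1^2=v_1^2+q^2,\ v_2^2=w_2^2+q^2\}.
\]
Where $q>0$, this set is a three dimensional manifold. In it, $h^+$ is hyperbolic and has a two dimensional stable manifold. For $\la_1=1$, the linearized equation along our orbit has the solution
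\begin{equation}\label{ystar}
y^*(s)=\exp\Big(\int_{-\infty}^sq\Big)\,(0,w,v,v,w,0).
\end{equation}
It decays exponentially at $-\infty$ and is unbounded at $+\infty$. So the two manifolds meet transversally in $\Sigma$, and the orbit persists.
\end{proof}

We shall use the following elementary fact several times.

\begin{rem}\label{bvp}
Let $\Pi^\pm$ be the unstable projection of $A^\pm$. The kernel which equals $e^{sA^\pm}(1-\Pi^\pm)$ for $s>0$ and $-e^{sA^\pm}\Pi^\pm$ for $s<0$ is bounded. Consider $y'=A(s)y+f$ on an interval where $\int|A-A^\pm|$ is small. Prescribe $(1-\Pi^\pm)y$ at the left end and $\Pi^\pm y$ at the right end. A Neumann series gives a unique solution, and bounds $\sup|y|$ in terms of the boundary data and $\|f\|_{L^1}$, independently of the length of the interval. The same holds with any weight for which the conjugated kernel stays bounded.
\end{rem}

Let $A(s)$ be the linearization of \eqref{model} along $H$. Let $E^-$ consist of the values $y(0)$ of the solutions of $y'=Ay$ which decay at $-\infty$. Let $E^+$ consist of the values of those which are bounded at $+\infty$. By Remark \ref{bvp}, these spaces have real dimensions $4$ and $9$ and are continuous in $\la_1$.

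We now introduce the controls. Let $p$ denote the first component of $H$. For $3\le j\le6$, $\la_j\in(\frac12,1)$, and $|\delta_j|<\frac1{10}$, let $V_j$ solve
\[
V_j'=\la_je^{-i\delta_js}p\overline{V_j},\qquad V_j(-\infty)=0,\qquad|V_j(0)|=1.
\]
This determines $V_j$ up to sign. It decays at $-\infty$ with rate $(\la_j^2-\delta_j^2/4)^{1/2}>\frac13$ and converges exponentially at $+\infty$. Put
\[
G_j=e^{i\delta_js}V_j^2,\qquad F_j=(-\la_jG_j,0,\dots,0).
\]
Let $y_j^\pm$ solve $y'=Ay+F_j$, with $y_j^-$ decaying at $-\infty$ and $y_j^+$ growing at most linearly at $+\infty$. Set $d_j=y_j^-(0)-y_j^+(0)$. This vector is well defined modulo $E^-+E^+$, and it can be chosen continuous in the parameters.

\begin{prop}\label{control}
There are $\la_3^*=\la_4^*\ne\la_5^*=\la_6^*$ in $(\frac12,1)$ and $\delta_3=\delta_5=-\delta_4=-\delta_6$ with the following property. For $(\la_1,\la_3,\dots,\la_6)$ in a compact neighborhood $\mathcal V$ of $(1,\la_3^*,\dots,\la_6^*)$, the map
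\[
E^-\times E^+\times\R^4\ni(y^-,y^+,m)\longmapsto y^--y^++\sum m_jd_j\in\C^6
\]
is onto, and its kernel contains a vector with all $m_j\in(1,2)$.
\end{prop}

\begin{proof}
The two properties together form an open condition, so we may take $\la_1=1$. We have $Ay=Ky+S\overline y$ with $K$ real antisymmetric and $S$ real symmetric. Thus real and imaginary parts decouple, and the adjoint of the imaginary equation is the real equation. The real part of $E^+$ has dimension five. By \eqref{ystar}, $E^-+E^+$ therefore contains $\R^6$.

It follows that each vector orthogonal to $E^-+E^+$ is $i\chi(0)$, where $\chi$ is a real solution of $\chi'=A\chi$. By Remark \ref{bvp} for the adjoint equation, the orthogonality means that $\chi$ is bounded at $-\infty$ and decays exponentially at $+\infty$. Such $\chi$ form a space of dimension at most two. They are tangent to the symmetric system in Lemma \ref{het}, and we write them as $(\chi_p,\chi_v,\chi_w,\chi_q)$. Then
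\[
p\chi_p+2w\chi_w=0,\qquad\chi_w'=v\chi_p+p\chi_v,\qquad w\chi_w=v\chi_v+q\chi_q.
\]
Hence $\chi=0$ if $\chi_p$ vanishes near $-\infty$.

Since $G_j'=i\delta_jG_j+2\la_jp|G_j|$, integration by parts gives
\[
\langle i\chi(0),d_j\rangle=-\la_j\int_\R\chi_p\Im G_j\,ds=-\la_j\delta_j\int_\R g\Re G_j\,ds,\qquad g(s)=\int_s^\infty\chi_p.
\]
This is odd in $\delta_j$. As $\delta_j\to0$, the last integral tends to $\int ge^{2\la_j\Theta}ds$, where $\Theta(s)=\int_0^sp$.

Suppose that this limit vanishes for all $\la_j\in(\frac12,1)$. By uniqueness for the Laplace transform, the image of the measure $g\,ds$ under $\Theta$ is zero. But $\Theta$ takes each large negative value exactly once. So $g=0$ near $-\infty$, and $\chi=0$.

Thus two values $\la_3^*\ne\la_5^*$ give functionals without a common nontrivial zero. This remains true for small $\delta_3=\delta_5>0$, which proves surjectivity. By oddness, $d_3+d_4$ and $d_5+d_6$ lie in $E^-+E^+$. This gives the vector in the kernel.
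\end{proof}

We fix these $\delta_j$ and put $\delta_1=\delta_2=0$.

\section{Choice of the frequencies}\label{s3}

\subsection{The selected modes}

Completing squares, we find
\begin{equation}\label{circ}
\begin{aligned}
\Omega(\xi-\zeta,\zeta)&=-(\be+\ga)\big(|\zeta-\La\xi|^2-R^2|\xi|^2\big),\\
\Omega(\eta,\zeta)&=(\al-\be)\Big(\Big|\eta+\frac{\al\zeta}{\al-\be}\Big|^2-\frac{\varrho^2|\zeta|^2}{(\al-\be)^2}\Big).
\end{aligned}
\end{equation}
For $\omega=(\phi,\phi_3,\dots,\phi_6)$ with $\phi$ small, let $\psi=-\arcsin(\frac rR\sin\phi)$ and
\[
Y_1=e^{i(\phi-\psi)},\quad Y_2=e^{i(\phi+\psi)},\quad Y_j=e^{i\phi_j}\ \ (j\ge3),\qquad Z_j=\La+RY_j.
\]
Then
\begin{equation}\label{rel}
Y_1\cdot Y_2=1-\frac rR\Re(Y_2-Y_1).
\end{equation}
Equivalently, $D=Z_2-Z_1$ satisfies $|D|^2=2r\Re D$. Hence
\[
\Omega(1-Z_j,Z_j)=0,\qquad\Omega(1-Z_1,Z_2)=\al(|D|^2-2r\Re D)=0.
\]

Let $\omega$ range over a small box $B$, independent of $\La$. Its center has $\phi>0$ small, $\cos(\phi_j/2)=\la_j^*$, $\phi_4=-\phi_3$, and $\phi_6=-\phi_5$. We can arrange that the vector $(|Z_j|/|Z_2|)_{j\ne2}$ stays in the interior of $\mathcal V$. Moreover $|Z_j|$ and $|Z_i-Z_j|$, $i\ne j$, lie between $c|\La|$ and $C|\La|$.

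Let $\mathcal F$ be the real span of $1$, the coordinates of the $Y_j$, and the products $Y_i\cdot Y_j$ with $i<j$, $(i,j)\ne(1,2)$. These analytic functions are linearly independent. Indeed,
\[
Y_1+Y_2=2e^{i\phi}\cos\psi,\qquad Y_2-Y_1=-\frac{2ir}Re^{i\phi}\sin\phi,
\]
and $\cos\psi$ is not rational in $e^{i\phi}$ when $(r/R)^2\ne0,1$. This also holds at the limit $r/R=-\be_0/\al_0$.

Let $\|f\|$ be the norm of the coefficient vector of $f\in\mathcal F$. By compactness, at each point of $B$ some derivative of $f$ of order at most $C$ has size at least $c\|f\|$. The one dimensional sublevel set and van der Corput lemmas \cite[Chapter VIII]{St} therefore give
\begin{equation}\label{vdc}
\big|\{\omega\in B:|f|\le\epsilon\|f\|\}\big|\le C\epsilon^c,\qquad
\Big|\int_{B'}e^{i\sum h_j\cdot Y_j}d\omega\Big|\le C|h|^{-c}
\end{equation}
for $f\ne0$, $h\in\C^6\setminus\{0\}$, and every box $B'\subset B$.

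\begin{lemm}\label{lattice}
Let $n\ge n_0$, $\xi\in\Z^2$, and $|\xi|\ge|\La|^{n/2}$. Every box $B'\subset B$ with sides comparable to $2^{-n}$ contains a point $\omega$ for which there are $\zeta_j\in\Z^2$ with $\zeta_j=\xi Z_j(\omega)+O(a_n)$ and
\begin{gather*}
\Omega(\xi-\zeta_j,\zeta_j)=\delta_ja_n|\zeta_2|+O(2^{-n}|\xi|),\qquad\Omega(\xi-\zeta_1,\zeta_2)=O(2^{-n}|\xi|),\\
\dist\big(2\La(\xi-\zeta_1+\zeta_2),\Z^2\big)\ge\tfrac1{10}.
\end{gather*}
\end{lemm}

\begin{proof}
At the center of $B'$, choose $o_j=O(a_n)$ parallel to $\xi Y_j$ with
\[
-2(\be+\ga)R\,(\xi Y_j)\cdot o_j=\delta_ja_n|\xi Z_2|.
\]
Thus $o_1=o_2=0$. By \eqref{circ}, the assertions about $\Omega$ hold whenever $|\zeta_j-\xi Z_j(\omega)-o_j|\le2^{-n}$ for all $j$.

Let $\varphi\ge0$ be a function on $\R^{12}/\Z^{12}$ of mean one, supported within $2^{-n}$ of zero, with $\sum|\widehat\varphi|\le C2^{12n}$. By \eqref{vdc}, the average of $\varphi((\xi Z_j+o_j)_j)$ over $B'$ is $1+O(2^{17n}|\xi|^{-c})=1+o(1)$.

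Now multiply by $\cos(4\pi\La\Re(\xi(1+D)))$. Since $2\La\notin\Z$, all frequencies in the Fourier expansion stay away from zero, and the average becomes $o(1)$. So the cosine is at most $\frac12$ at some point where $\varphi>0$. This point has all the required properties.
\end{proof}

Fix $\xi_{n_0}\in\Z^2$ with $|\xi_{n_0}|=|\La|^{n_0}+O(1)$ and $\dist(2\La\xi_{n_0},\Z^2)\ge\frac1{10}$. Given $\xi_n$, divide $B$ into congruent boxes as in Lemma \ref{lattice}, and pick one uniformly at random. The lemma supplies $\omega_n$ and $\zeta_{n,j}$. Set
\[
\eta_{n,j}=\xi_n-\zeta_{n,j},\qquad\xi_{n+1}=\eta_{n,1}+\zeta_{n,2},\qquad N_n=|\zeta_{n,2}|.
\]
Put $N_n=|\La|^{n+1}$ for $0\le n<n_0$, and $\rho_n=a_nN_n$ for all $n$. Then $c|\La|\le N_{n+1}/N_n\le C|\La|$.

The \emph{selected modes} are $\su_n,\sv_{n,j},\sw_{n,j}$, with frequencies $\xi_n,\eta_{n,j},\zeta_{n,j}$. \emph{Generation} $n$ consists of the thirteen modes $\sv_{n,j},\sw_{n,j},\su_{n+1}$. Their frequencies have size between $cN_n$ and $CN_n$. The mode $\su_{n_0}$ forms generation $n_0-1$. The \emph{selected triads} of generation $n$ are
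\[
(\su_n,\sv_{n,j},\sw_{n,j})\quad(1\le j\le6),\qquad(\su_{n+1},\sv_{n,1},\sw_{n,2}).
\]
They satisfy
\begin{equation}\label{det}
\Omega=\rho_n(\delta+O(a_n)),
\end{equation}
with $\delta=\delta_j$ and $\delta=0$, respectively.

\subsection{Unwanted resonances}

Let $e$ be a selected mode of generation $j$. A triad is \emph{$e$-resonant} if it contains $e$, is not selected, and has $|\Omega|\le2^{-j/4}N_j$. Let $\RR_e$ be the set of frequencies of the other two modes in such triads, together with their negatives. By \eqref{circ} and its analogue for $v$,
\begin{equation}\label{range}
\RR_e\subset\{N_{j-2}\le|\xi|\le N_{j+2}\}.
\end{equation}
In an $e$-resonant triad we have $|\zeta|\le CN_{j+1}$ if $e$ has type $u$, and $|\zeta|\le CN_j$ otherwise.

Let $G$ be the free abelian group on the symbols $\xi_{n_0}$ and $\zeta_{n,j}$. The formulas above identify each selected mode with an element of $G$. Evaluation gives a random homomorphism $\pi:G\to\Z^2$.

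For $k\in G$, let $\gen k$ be the largest $n$ such that some $\zeta_{n,j}$ occurs in $k$, and put $\gen k=n_0-1$ if none occurs. On selected modes this is the generation.

A \emph{letter} is plus or minus a selected mode, and a \emph{word} is a finite list of letters. Define $|k|_0$ as the minimum, over words with sum $k$, of
\begin{equation}\label{len}
(\text{number of letters})+\sum_{\text{generations $n$ used}}n^{1/3}.
\end{equation}
A word of length at most $x$ uses $O(x^{3/4})$ generations, all at most $x^3$. Hence
\begin{equation}\label{count}
\#\{k:|k|_0\le j^{5/4}\}\le2^{o(j)}.
\end{equation}
The \emph{index} of a pair $(k,e)$ is $\max\{\gen k,\gen e\}$.

\begin{lemm}\label{prob}
Let $p\ge n_0$ and $|k|_0\le p^2$. Conditionally on the generations below $p$, the following hold.
\begin{enumerate}
\item[(i)] If $\gen k=p$, then $\mathbb P(|\pi k|\le\epsilon N_p)\lesssim(\epsilon+2^{-p/4})^c$.
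\item[(ii)] If $(k,e)$ has index $p$ and $\xi_*\in\Z^2$, then $\mathbb P(\xi_*+\pi k\in\RR_e)\lesssim2^{-cp}$.
\end{enumerate}
\end{lemm}

\begin{proof}
The point $\omega_p$ lies within $C2^{-p}$ of a uniformly distributed point of $B$. So \eqref{vdc} gives
\begin{equation}\label{small}
\mathbb P(|f(\omega_p)|\le\epsilon\|f\|)\le C(\epsilon+2^{-p})^c\qquad(f\in\mathcal F\setminus\{0\}).
\end{equation}
In (i), $\pi k/(R\xi_p)$ equals $\sum m_jY_j$ plus a constant, up to $O(2^{-p})$, with $m\in\Z^6\setminus\{0\}$. Apply \eqref{small} to the real part.

For (ii), there are four choices of a sign and of a place in the triad. Fix one. If $e$ has type $w$, consider the mode of type $v$ in the triad; otherwise consider the mode of type $w$. Its frequency is
\[
\sum m_j\zeta_{p,j}+\ell\xi_p,\qquad m\in\Z^6,\quad|m|\le2p^2,\quad\ell\xi_p\in\Z^2,
\]
where $m$ and $\ell$ are determined by the earlier generations. We may assume that $(m,\ell)$ does not describe a selected triad.

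On the event in (ii), all frequencies of the triad are $O(|\xi_p|)$. Replace $\zeta_{p,j}$ by $\xi_pZ_j$ in \eqref{circ}. We obtain $|f(\omega_p)|\lesssim2^{-p/4}|\xi_p|^{-1}$ for a function
\[
f=\Big|R\sum c_jY_j+y\Big|^2-h_0-2R\sum h_j\Re Y_j\in\mathcal F.
\]
Here $c_j-m_j$, $y-\ell$, and the $h_j$ do not depend on $(m,\ell)$; their relevant values are listed below. By \eqref{small}, it suffices to show that $\|f\|\gtrsim|\xi_p|^{-1}$.

By \eqref{rel}, $\|f\|$ is comparable to the total error in the equations
\begin{gather}
c_ic_j=0\qquad(i<j,\ (i,j)\ne(1,2)),\label{e1}\\
c_1(y+rc_2)=h_1,\qquad c_2(y-rc_1)=h_2,\qquad c_jy=h_j\quad(j\ge3),\label{e2}\\
R^2s^2+|y|^2=h_0,\qquad\text{where }s=\textstyle\sum c_j.\label{e3}
\end{gather}
If $\|f\|\le1$, then $s$, $y$, and all products $c_ic_j$ with $i<j$ are bounded. So only finitely many $m$ occur. In every case below some $c_j$ is nonzero, and \eqref{e2} contains a nontrivial linear equation for $y$. Thus $\|f\|\gtrsim1$ if there is no exact solution with the given $m$, and $\|f\|\gtrsim\min\{1,|\ell-\ell_m|\}$ if $\ell_m$ is the exact solution.

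We claim that every exact solution either describes a selected triad, so that $\ell_m\in\{0,1\}$, or has $\ell_m=2\La$. In both cases $|\ell-\ell_m|\ge(10|\xi_p|)^{-1}$, as required. We prove the claim using \eqref{nd}.

\smallskip
\noindent\underline{Case $\gen e<p$}: Here $c_j=m_j$, $m\ne0$, and $h_j=0$ for $j\ge1$. By \eqref{e1} and \eqref{e2}, there are two possibilities:
\begin{itemize}
\item one $m_j$ is nonzero, $y=0$, and $h_0=R^2m_j^2$;
\item $m_2=-m_1\ne0$, $y=rm_1$, and $h_0=r^2m_1^2$.
\end{itemize}
If $e\ne\su_p$, then $h_0\le C$, so both fail by a uniform margin. If $e=\su_p$, then $h_0=R^2$. The second possibility is excluded by $|R/r|=|\al|/\varrho\notin\Z$. The first gives the normalized frequencies $Z_j$ and $2\La-Z_j$.

\smallskip
\noindent\underline{Case $e=\su_{p+1}$}: Here $c_1=m_1+\La$ and $c_2=m_2-\La$ are nonzero, so the other $c_j=m_j$ vanish. Also $h_0=R^2$ and $h_2=-h_1=R^2(1+r)$. Adding the equations \eqref{e2} gives $sy=0$.

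If $y=0$, then $s=\pm1$ and $c_1c_2=\La(1-\La)$. Since $2\La\notin\Z$, we get $(m_1,m_2)=(0,1)$ or $(-1,0)$. The normalized frequency is $Z_2$ or $2\La-Z_1$.

If $s=0$, then $y=\pm R$, and $c_1$ equals $-y$ or $y(1+r)/r=y\be\ga/\mu$. This is excluded by the third and fourth entries of \eqref{nd}.

\smallskip
\noindent\underline{Case $e=\sw_{p,i}$}: Put $b=\al-\be$. Here $c_i=m_i+\al/b\ne0$, $h_i=\varrho^2\La/b^2$, and $h_0=\varrho^2(\La^2+R^2)/b^2$. For $j\ne i$ we have $c_j=m_j$ and $h_j=0$. Adding the equations \eqref{e2} gives $sy=\varrho^2\La/b^2$. With \eqref{e3}, this yields $s=\pm\varrho/b$ or $s=\pm\be/b$. Since $s-\al/b\in\Z$, only $s=\be/b$ is possible. Then $\sum m_j=-1$ and $y=-r\al/b$.

If $c_i$ is the only nonzero coefficient, we obtain the selected triad $(\su_p,\sv_{p,i},\sw_{p,i})$. If $i=2$ and $c_1\ne0$, then $y=-rc_2$. So $(m_1,m_2)=(-1,0)$, and we obtain $(\su_{p+1},\sv_{p,1},\sw_{p,2})$. If $i=1$ and $c_2\ne0$, then $y=rc_1$. So $m_1=-2\al/b$, which is not an integer.

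\smallskip
The case $e=\sv_{p,i}$ follows on exchanging $(\be,\eta)$ with $(\ga,\zeta)$ and the indices $1$ and $2$.
\end{proof}

\begin{prop}\label{good}
With $M_0=\lceil C\log|\La|\rceil$, the frequencies can be chosen so that the following hold.
\begin{enumerate}
\item[(A)] If $k\ne0$ and $|k|_0\le(\gen k)^{5/4}$, then $\pi k\ne0$. If $(k,e)$ has index $p$ and $|k|_0\le p^{5/4}$, then $\pi k\notin\RR_e$.
\item[(B)] If $\gen k=p\ge n_0$ and $k$ is a sum of at most $5ML_p$ letters, then $|\pi k|\ge|\La|^{-L_p/4}N_p$.
\item[(C)] Let $j\ge n_0-1$, $\xi_*\in\Z^2$, and $|\xi_*|\le N_{j+2}$. Consider the pairs $(k,e)$ of index at least $j/2$ with $|k|_0\le j^{5/4}$ and $\xi_*+\pi k\in\RR_e$. Their indices take at most $M_0$ values, all at most $M_0j$.
\end{enumerate}
\end{prop}

\begin{proof}
We show that each property fails with probability $o(1)$ as $n_0\to\infty$. For (A), use Lemma \ref{prob} and \eqref{count}. The index $n_0-1$ involves only multiples of $\xi_{n_0}$. There (A) follows from \eqref{circ} and $\La\pm R\notin\Z$.

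For (B), suppose that the highest generation used is $n>p$. Its letters add up to a multiple of $\xi_n$, and they can be replaced by at most as many letters $\pm\su_n$. So we may assume that all letters have generation at most $p$. Those of generation at most $p-L_p$ contribute less than $|\La|^{-L_p/4}N_p$. The sum of the others takes at most $(CM)^{13L_p}$ values. By Lemma \ref{prob}(i), the probability of failure at $p$ is
\[
\lesssim(CM)^{13L_p}|\La|^{-cL_p}\le2^{-L_p},
\]
because $|\La|$ is large. This is summable in $p$.

For (C), there are at most $|\La|^{Cj}$ points $\xi_*$. An event of index $p$ depends only on generations up to $p$. Hence, by successive conditioning, the bounds of Lemma \ref{prob}(ii) multiply for distinct indices. Discard the index $n_0-1$ and use \eqref{count}. The probability of failure at $j$ is at most
\[
|\La|^{Cj}\Big(\big(2^{o(j)-cj/2}\big)^{M_0}+2^{o(j)-cM_0j}\Big)\le2^{-j}.\qedhere
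\]
\end{proof}

We fix such frequencies and restrict \eqref{four} to $\Gamma=\pi(G)$. By (A), the selected modes are distinct, and $e$ is the only selected mode in an $e$-resonant triad.

\section{The approximate solution and the weight}\label{s4}

\subsection{The approximate solution}

We place the blow-up time at $t=0$. Define $b_n<t_n<b_{n+1}$, tending to $0$, by
\[
t_n-b_n=b_n-t_{n-1}=\tau_n/\rho_n.
\]
Then $|t_{n-1}|\le C\tau_n/\rho_n$. We work on $[b_{n_0},0)$, which is the union of the intervals $J_n=[b_n,b_{n+1})$. In the variable $s=\rho_n(t-t_n)$, the interval $J_n$ becomes $[-\tau_n,\tau_n')$ with $\tau_n'\sim\tau_n$.

Take $H$ and $V_j$ with $\la_j=|\zeta_{n,j}|/N_n$. On unit intervals at the two ends of $[-\tau_n,\tau_n']$, interpolate them smoothly to their limits. This causes errors $O(2^{-n})$ in their equations. On $J_n$, let the components of $z^0$ on
\[
(\su_n,\sv_{n,1},\sw_{n,1},\sv_{n,2},\sw_{n,2},\su_{n+1})
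\]
be $a_nH(s)$. These definitions match at the times $b_n$. Extend each component by constants, and put $z^0=0$ on all other modes.

Given numbers $m_{n,j}\ge0$, $3\le j\le6$, let $z^1$ have the components
\[
z^1_{\sv_{n,j}}=a_n\sqrt{m_{n,j}}\,V_j(s),\qquad z^1_{\sw_{n,j}}=e^{-i\delta_j\rho_nt_n}z^1_{\sv_{n,j}},
\]
and no others. On generation $n$, both $z^0$ and $z^1$ vanish for $t\le b_n$.

For $e$ of generation $j$, put $g_e=C_1N_{j+1}|z^0_e|$ if $e$ has type $u$, and $g_e=C_1\rho_j1_{\{t\ge b_j\}}$ otherwise. The constant $C_1$ is fixed in Lemma \ref{rest} and depends only on $(\al_0,\be_0)$. Since the last component of $H$ decays exponentially at $-\infty$,
\begin{equation}\label{gint}
\sum_{\gen e\le n}\int_{b_n}^0g_e\,dt\le C\tau_n.
\end{equation}

\subsection{The weight}

Put
\[
F(x)=\int_0^x\frac{dy}{\log^{20}(3+y)},\qquad d(x,y)=F(x)+F(y)-F(x+y).
\]
The function $F$ is concave and $F'\le1$. The function $d$ is nonnegative and increasing in each variable. Let
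\[
\sigma_n(t)=\tfrac14\rho_n\big(b_n-\max\{t,t_{n-1}\}\big)_+,\qquad\sigma_{n_0-1}=0.
\]
Thus $\sigma_n=\tau_n/4$ for $t\le t_{n-1}$, $\sigma_n=0$ for $t\ge b_n$, and $\sigma_n\le\sigma_{n+1}$.

Define $|k|_t$ as in \eqref{len}, but count a letter of generation $n$ with the price $1+F^{-1}(\sigma_n(t))$. For $\xi\in\Gamma$ set
\[
\ell_t(\xi)=\min_{\pi k=\xi}|k|_t,\qquad\Phi_t(\xi)=F(\ell_t(\xi)).
\]
These functions are even, subadditive, and nonincreasing in $t$. Moreover,
\begin{equation}\label{high}
\ell_t(\xi)\gtrsim l^{9/8}\qquad\text{if }t\in J_n,\quad|\xi|\gtrsim N_l,\quad l\ge n+2\log n.
\end{equation}
Indeed, a word for $\xi$ either contains a letter of generation at least $l-\log l\ge n+2$, or has more than $l^2$ letters.

A selected mode $e$ is \emph{current} on $J_n$ if $n-\sqrt n\le\gen e\le n$. Two points of $\RR_e$ are \emph{linked} by $e$ if their difference is $\pm\pi e$. Put
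\[
g(t,\xi)=\sum_{e\text{ current at }t}g_e(t)1_{\RR_e}(\xi).
\]
We now modify $\Phi_t$ so that it absorbs the amplification caused by the unwanted resonances.

\begin{prop}\label{weight}
There are even functions $W_t$ on $\Gamma$ with the following properties.
\begin{enumerate}
\item[(i)] $\frac34\Phi_t\le W_t\le\Phi_t$.
\item[(ii)] $W_t(\xi+\xi')\le W_t(\xi)+W_t(\xi')-\frac14d(\ell_t(\xi),\ell_t(\xi'))$.
\item[(iii)] $W_t(\xi)+\int_{b_{n_0}}^tg(t',\xi)\,dt'$ is nonincreasing in $t$.
\item[(iv)] $|W_t(\xi)-W_t(\xi')|\le2$ if $\xi,\xi'$ are linked by a current mode.
\item[(v)] $W_t(\pi e)=F\big(n^{1/3}+1+F^{-1}(\sigma_n(t))\big)=\sigma_n(t)+O(n^{1/3})$ for a selected mode $e$ of generation $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $K_j=ML_j\tau_j$. Since $F^{-1}(K_j)=j^{9/8+o(1)}$ and $(9/10)^{20}<\frac14$,
\begin{equation}\label{conc}
yF'(j^{5/4}/2)\le\tfrac14F(y)\qquad\text{for }0\le y\le F^{-1}(K_j).
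\end{equation}

A \emph{path of level $j$} starts at some time at a point $\xi_*\in\RR_e\cap\Gamma$, where $e$ is current and $\gen e=j$. It makes finitely many moves, at nondecreasing times, and waits between them. A move at time $t'$ is of one of two kinds:
\begin{itemize}
\item a link by a current mode, with length $1$ and cost $2$;
\item a jump by any $\xi'\in\Gamma$, with length $\Phi_{t'}(\xi')$ and cost $\frac12\Phi_{t'}(\xi')$.
\end{itemize}
We require the total length to be at most $K_j$. The \emph{gain} of a path is the integral of $g$ along it. If it ends at time $t$, its \emph{value} is
\[
\Phi_t(\xi_*)+\text{cost}-\text{gain}.
\]
Let $W_t(\xi)$ be the infimum of $\Phi_t(\xi)$ and of the values of all paths ending at $(t,\xi)$.

\smallskip
\noindent\underline{Step 1}: We bound the gain of a path of level $j$. Represent each jump by a shortest word and each link by one letter. The position is then $\xi_*+\pi k$, where $k$ is the sum of the letters used so far. By concavity, the numbers $\ell_{t'}(\xi')$ of the jumps add up to at most $F^{-1}(K_j)$.

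An \emph{encounter} is a pair $(k,e)$ such that the position lies in $\RR_e$ at a time when $e$ is current. Consider an encounter during $J_n$, of index $p$, with $|k|_0\le j^{5/4}$. Note that $n\ge j$. We claim that
\begin{equation}\label{index}
n-\sqrt n\le p\le n+L_p.
\end{equation}
The lower bound is clear. For the upper bound, assume $p\ge n+2$, and let $k'$ be the sum of the letters of generation at least $n+2$. Then $\gen k'=p$. These letters come from jumps, and each had price at least $F^{-1}(\tau_j/4)$. Their number is therefore at most
\[
F^{-1}(K_j)/F^{-1}(\tau_j/4)\le5ML_p.
\]
There are at most $j^{5/4}$ other letters, so \eqref{range} gives $|\pi k'|\le p^2N_{n+2}$. Now \eqref{index} follows from (B).

By (C), these encounters have at most $M_0$ indices $p$, all at most $M_0j$. Each link starts from an encounter, and by \eqref{index} its generation lies in $[p-2\sqrt p,p]$. So the generations of the links contribute at most $3M_0(M_0j)^{5/6}\le\tau_j$ to the sum in \eqref{len}. By induction over the moves, along the whole path,
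\begin{equation}\label{word}
|k|_0\le|k|_t\le\sum_{\rm jumps}\ell_{t'}(\xi')+\#\{\text{links}\}+\tau_j\le\tfrac12j^{5/4}.
\end{equation}
Thus the preceding discussion covers all encounters.

The encounters of index $p$ occur during intervals $J_n$ with $n\ge p-L_p$, and have $\gen e\le\min\{n,p\}$. By \eqref{gint} they gain at most $CL_p\tau_p$. Since $|\La|$ is large,
\begin{equation}\label{gain}
\text{gain}\le CM_0^3L_j\tau_j\le K_j/200.
\end{equation}

\smallskip
\noindent\underline{Step 2}: By (A), every $k_*$ with $\pi k_*=\xi_*$ has $|k_*|_0>j^{5/4}$. Hence $\ell_t(\xi_*)>j^{5/4}$, and the endpoint $\xi$ satisfies $\ell_t(\xi)\ge\frac12j^{5/4}$. From \eqref{conc}, \eqref{word}, and \eqref{gain} we obtain
\begin{equation}\label{value}
\text{value}\ge\Phi_t(\xi)+\tfrac14\,\text{length}-K_j/100.
\end{equation}
This proves (i).

Call a path \emph{useful} if its value is less than $\Phi_t(\xi)$. By \eqref{value}, a useful path has length at most $K_j/25$. It can be prolonged by waiting or by one link. We can also start a new path at any point of $\RR_e\cap\Gamma$ when $e$ is current. These observations prove (iii) and (iv).

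\smallskip
\noindent\underline{Step 3}: We prove (ii). Write $d=d(\ell_t(\xi),\ell_t(\xi'))$, so that
\[
\Phi_t(\xi+\xi')\le\Phi_t(\xi)+\Phi_t(\xi')-d.
\]
This suffices if neither point has a useful path. Otherwise take nearly optimal useful paths where they exist. Let $j$ be the largest of their levels, attained, say, for $\xi$.

If $\Phi_t(\xi')\le K_j/2$, append the jump $\xi'$. By (i),
\[
W_t(\xi+\xi')\le W_t(\xi)+\tfrac12\Phi_t(\xi')\le W_t(\xi)+W_t(\xi')-\tfrac14\Phi_t(\xi'),
\]
and $d\le\Phi_t(\xi')$. If $\Phi_t(\xi')>K_j/2$, then $d\ge3K_j/8$ by \eqref{conc}. In this case \eqref{value} gives
\[
W_t(\xi+\xi')\le W_t(\xi)+W_t(\xi')+K_j/50-d.
\]
Both bounds hold up to an arbitrarily small error, and each implies (ii).

\smallskip
\noindent\underline{Step 4}: We prove (v). A word shorter than the single letter $e$ uses only generations below $n$. If its sum is $k$, then $\gen(e-k)=n$ and $|e-k|_0\le n^{5/4}$. So $\pi k\ne\pi e$ by (A). This gives the formula for $\Phi_t(\pi e)$.

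It remains to see that no path ends at $\pi e$. Otherwise $\xi_*=\pi(e-k)$ with $|k|_0\le\frac12j^{5/4}$. If $n^{1/3}+1\le\frac12j^{5/4}$, then $|e-k|_0\le j^{5/4}$. If not, then $\gen(e-k)=n$ and $|e-k|_0\le n^{5/4}$. Both contradict (A).
\end{proof}

\section{Bilinear and linear estimates}\label{s5}

Divide $J_n$ into $O(\tau_n)$ intervals of length between $1/\rho_n$ and $2/\rho_n$. The letter $I$ always denotes one of these intervals. Put
\[
|f|_I=\sup_I|f|+|I|^{1/2}\sup_{t\ne t'\in I}\frac{|f(t)-f(t')|}{|t-t'|^{1/2}}.
\]
Let $\nu(\xi)=2^{(1/2+\theta)l}$, where $l\ge0$ is the least integer with $|\xi|\le N_l$. For a mode $e$ of frequency $\xi$, put $\varpi_t(e)=\nu(\xi)\exp W_t(\xi)$. For families indexed by all modes, define
\[
\|z\|_I=\sum_e\varpi_{\inf I}(e)|z_e|_I,\qquad[f]_I=\Big\|\int_{\inf I}^tf\,dt'\Big\|_I.
\]
By Proposition \ref{weight}(v), a selected mode of generation $n$ has
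\begin{equation}\label{wsel}
\varpi_t(e)=a_n^{-1}2^{\theta n+o(n)}\exp\sigma_n(t).
\end{equation}

\subsection{Bilinear estimates}

The norm $|\cdot|_I$ is submultiplicative, and
\begin{equation}\label{osc}
\Big|\int_{\inf I}^te^{i\Omega t'}f\,dt'\Big|_I\lesssim\frac{|I|}{(1+|I||\Omega|)^{1/2}}|f|_I.
\end{equation}
To see this, let $|I|=1$, $|f|_I=1$, and $|\Omega|\ge1$. Translation by $\pi/\Omega$ bounds the integral over an interval of length $h$ by
\[
C\min\{h,|\Omega|^{-1}+h|\Omega|^{-1/2}\}\le Ch^{1/2}|\Omega|^{-1/2}.
\]

Consider a triad with output $e$ and inputs $e',e''$. By \eqref{osc}, its term in \eqref{four} is bounded from $\|\cdot\|_I\times\|\cdot\|_I$ to $[\cdot]_I$ by a constant times
\[
\mathsf K=\frac{|I||\zeta|}{(1+|I||\Omega|)^{1/2}}\,\frac{\varpi_{\inf I}(e)}{\varpi_{\inf I}(e')\varpi_{\inf I}(e'')}.
\]
Two inputs determine the triad. So a sum of such terms is bounded by the supremum of $\mathsf K$.

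\begin{lemm}\label{bil}
Let $I\subset J_n$.
\begin{enumerate}
\item[(i)] If all three frequencies are $\sim N_l$, then $\mathsf K\lesssim2^{-\theta l}\rho_l/\rho_n$.
\item[(ii)] Every triad has $\mathsf K\le2^{-\theta n+o(n)}$.
\item[(iii)] Suppose that a triad contains a selected mode $e$ with $\gen e\le n$, and is neither selected nor $e$-resonant. Then $\mathsf K\lesssim2^{-n/8}$.
\end{enumerate}
\end{lemm}

\begin{proof}
The factor coming from $W$ is at most one by Proposition \ref{weight}(ii). This gives (i).

If one frequency is much smaller than the others, then $|\Omega|\gtrsim|\eta|^2+|\zeta|^2$, because $(\al-\be)(\al-\ga)(\be+\ga)\ne0$. In this case $\mathsf K\lesssim|I|^{1/2}\le2^{-n}$. So we may assume that all frequencies are $\sim N_l$.

If $l\le n+2\log n$, then (ii) follows from (i). For larger $l$, use \eqref{high}, Proposition \ref{weight}(ii), and $d(x,x)\gtrsim x/\log^{21}x$. They supply the further factor $\exp(-l^{9/8-o(1)})$, which proves (ii).

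In (iii) we may take $l=\gen e$. Then
\[
\mathsf K\lesssim(|I|N_l2^{l/4})^{1/2}2^{-l/2}\lesssim(\rho_l/\rho_n)^{1/2}2^{-l/8}\lesssim2^{-n/8}.\qedhere
\]
\end{proof}

We write the solution of \eqref{four} as $z=z^0+z^1+y$. Put $\eps_n=2^{-3\theta n/2}$. Let $\mathcal K$ be the set of pairs $(m,y)$, with each $y_e$ continuous, such that
\begin{equation}\label{K}
\begin{gathered}
0\le m_{n,j}\le\eps_n,\qquad\|y\|_I\le1\ \text{ for all }I,\\
|y_e|_I\le a_n\eps_n\ \text{ if $e$ is selected, $\gen e=n$, and $\inf I\ge b_n$}.
\end{gathered}
\end{equation}

Let $\mathcal D(z,z)$ be the part of \eqref{four} coming from the selected triads, with $\Omega$ replaced by the number $\delta\rho_n$ of \eqref{det}. Here $\mathcal D$ is symmetric and real bilinear. Put
\[
\mathcal Ay=2\mathcal D(z^0,y),\qquad\mathcal Bm=\mathcal D(z^1,z^1).
\]
Note that $\mathcal B$ is linear in $m$. Let $\mathcal Ly$ be the sum, over all selected $e$, of the terms of $e$-resonant triads with inputs $(z^0+z^1)_e$ and $y$. Then \eqref{four} takes the form
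\begin{equation}\label{eqy}
\dot y=\mathcal Ay+\mathcal Bm+\mathcal Ly+f(m,y).
\end{equation}
The terms $\mathcal Ay$ and $\mathcal Bm$ involve only selected modes. The operator $\mathcal L$ acts only on the other modes.

\begin{prop}\label{error}
Uniformly for $(m,y)\in\mathcal K$ and $I\subset J_n$, we have
\begin{equation}\label{fb}
[f]_I\le2^{-\theta n+o(n)}.
\end{equation}
\end{prop}

\begin{proof}
The terms quadratic in $y$ are covered by Lemma \ref{bil}(ii). By \eqref{wsel}, $\|z^0+z^1\|_I\le2^{\theta n+o(n)}$. So Lemma \ref{bil}(iii) bounds the remaining terms from unselected triads by $2^{-n/8+2\theta n+o(n)}$.

The rest of $f$ comes from selected triads of generation $l\le n+1$, and consists of three parts.

First, the cut-offs produce the errors $\mathcal D(z^0,z^0)-\dot z^0$ and $2\mathcal D(z^0,z^1)-\dot z^1$. They are of size $2^{-n+\theta n+o(n)}$.

Second, there is $2\mathcal D(z^1,y)$. By \eqref{K} and \eqref{wsel}, the two factors in a triad of generation $l$ have norms at most $2^{\theta l/4+o(l)}$ and $2^{-\theta l/2+o(l)}$.

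Third, $\Omega$ was replaced by $\delta\rho_l$ in the terms with a factor $z^0$ or $z^1$. Such terms vanish for $t\le b_{l-1}$. Afterwards $\rho_l|t|\lesssim\tau_l$, so the phase factor changes by $O(\tau_la_l)$ in $|\cdot|_I$. The product of the norms of the inputs is at most $2^{2\theta l+o(l)}$.

By Lemma \ref{bil}(i), the last two parts are $\lesssim\sum_{l\le n+1}2^{-\theta l}\rho_l/\rho_n\lesssim2^{-\theta n}$.
\end{proof}

\subsection{Linear estimate for the unselected modes}

\begin{lemm}\label{rest}
Assume \eqref{fb} and $0\le m_{n,j}\le\eps_n$. On the unselected modes, the solution of $\dot y=\mathcal Ly+f$ with $y(b_{n_0})=0$ satisfies $\|y\|_I\le2^{-\theta n_0/2}$ for all $I$.
\end{lemm}

\begin{proof}
Fix a selected mode $e$. An input of $\mathcal L$ lies in at most one $e$-resonant triad, and then its frequency is in $\RR_e$. If $e$ is current, the weights of the input and output differ by a factor at most $C$. This follows from \eqref{range} and Proposition \ref{weight}(iv). Recall also the bounds for $|\zeta|$ after \eqref{range}. So we can fix $C_1$ such that the weighted column sum at frequency $\xi$, taken over current modes, is at most $g(t,\xi)$.

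For an older mode $e$, the ratio of weights is $\lesssim\exp(n^{1/3})$ on $J_n$, by Proposition \ref{weight}(ii) and (v). These modes contribute an operator whose norm $\epsilon(t)$ satisfies
\[
\int_{J_n}\epsilon\,dt\lesssim\tau_n2^{-\sqrt n}\exp(n^{1/3}).
\]
This is summable in $n$. With the weight frozen at $\inf I$, the same bounds show that $\mathcal L$ is dominated entrywise on $I$ by a constant matrix of norm $O(|I|^{-1})$. In particular, the solution exists and is unique.

On $I$, put $E=\int_{\inf I}^tf$. Then $\partial_t(y-E)=\mathcal L(y-E)+\mathcal LE$. By Proposition \ref{weight}(iii), the decrease of the weight compensates for the current modes. Hence $X(t)=\sum_e\varpi_t(e)|y_e-E_e|$ satisfies, in the sense of measures,
\[
dX\le\big(\epsilon X+O(|I|^{-1}[f]_I)\big)\,dt.
\]
Summing over the intervals gives $\sum_e\varpi_t(e)|y_e(t)|\lesssim\sum_I[f]_I$ for all $t$.

Finally, apply Gronwall's inequality entrywise on a single interval, with the frozen weight. This gives $\|y\|_I\lesssim\sum_{I'}[f]_{I'}\le2^{-\theta n_0+o(n_0)}$.
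\end{proof}

\subsection{Linear estimate for the selected modes}

On the selected modes we do not prescribe initial data.

\begin{lemm}\label{core}
Assume \eqref{fb}. On the selected modes, the equation $\dot y=\mathcal Ay+\mathcal Bm+f$ has a solution $(m,y)$, affine in $f$, which satisfies \eqref{K} and $\|y\|_I\le2^{-\theta n_0/2}$.
\end{lemm}

\begin{proof}
\underline{Step 1}: We split the equation into blocks. Outside $J_n$, the components of $z^0$ on $\sv_{n,1}$ and $\sw_{n,2}$ vanish. Before $b_n$, all components of generation $n$ vanish. Hence $\mathcal A$ couples $y_{\su_n}$ only to the $(n-1)$-st copy of \eqref{model} before $b_n$, and only to the $n$-th copy afterwards.

For $t\ge b_{n-1}$ put
\[
\by=a_n^{-1}\big(y_{\su_n}(\max\{t,b_n\}),\,y_{\sv_{n,1}},\,y_{\sw_{n,1}},\,y_{\sv_{n,2}},\,y_{\sw_{n,2}},\,y_{\su_{n+1}}(\min\{t,b_{n+1}\})\big).
\]
In the variable $s=\rho_n(t-t_n)$, the equation for this block is
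\begin{equation}\label{block}
\by'=A_n(s)\by+\sum_jm_{n,j}F_j+\mathbf f,
\end{equation}
where $F_j$ is formed with the cut-off $V_j$. For $n=n_0$ we start at $t_{n_0-1}$, and extend $A_n$ by $A^-$ and $\mathbf f$ by zero. The blocks are related only by the continuity of $y_{\su_n}$ at $b_n$. By \eqref{wsel} and \eqref{fb},
\[
\mathfrak f:=\sum_Ie^{\sigma_n(\inf I)}\Big|\int_{\inf I}^t\mathbf f\,\rho_n\,dt'\Big|_I\le2^{-2\theta n+o(n)}.
\]

The definition of $z^0$ gives the following, with some $c'>0$ depending on $\La$.
\begin{itemize}
\item For $s\le-2\tau_n$, $\int|A_n|\lesssim1$.
\item On $[-2\tau_n,0]$, $|A_n-A^-|\lesssim e^{c's}+e^{-c'(s+2\tau_n)}$.
\item On $[0,2\tau_n']$, $|A_n-A^+|\lesssim e^{-c's}+e^{-c'(2\tau_n'-s)}$.
\item For $s\ge2\tau_n'$, $A_n$ is a constant antisymmetric matrix plus a term with bounded integral.
\end{itemize}
In the last range, the mode $\su_{n+1}$ has been emptied by the next step. Also $A_n=A$ on $[1-\tau_n,\tau_n'-1]$.

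\smallskip
\noindent\underline{Step 2}: We solve one block, allowing $m_{n,j}$ of either sign. On each $I$, subtract from $\by$ the primitive of $\mathbf f$ minus its mean. This replaces $\mathbf f$ by a function whose norm in $L^1(e^{\sigma_n}ds)$ is $O(\mathfrak f)$.

For a large fixed $s_0$, apply Remark \ref{bvp} on $[s_0-2\tau_n,-s_0]$ and on $[s_0,2\tau_n'-s_0]$. Use zero data at the two outer ends. On the first interval the weight $e^{\sigma_n}$ is admissible, because $-\frac14\le d\sigma_n/ds\le0$ and the unstable rates exceed $\frac13$. Continue the solutions to all $s\le0$ and all $s\ge0$, respectively. The propagators on the added intervals are bounded. The first component of $\by$ vanishes for $t\le b_n$.

It remains to remove the jump at $s=0$, using $m$ and the data at $\pm s_0$. The linear map from these parameters to the jump differs by $o(1)$ from the map of Proposition \ref{control}, with $E^\pm$ parametrized by the data at $\pm s_0$. To see this, compare with the solutions on the half-lines. On the left, those solve the present problem up to an exponentially small error. On the right, the error has polynomial size and is located in $s\ge\tau_n'-1$. It is therefore small in the admissible weight $e^{-cs}$.

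By Proposition \ref{control}, we obtain a solution, linear in $\mathbf f$, with
\begin{equation}\label{one}
|m_{n,j}|+e^{\sigma_n(\inf I)}|\by|_I\lesssim\tau_n\mathfrak f.
\end{equation}
We also obtain a solution with $\mathbf f=0$ and all $m_{n,j}\in[\frac12,3]$, for which the left side of \eqref{one} is $O(\tau_n)$. We add $2^{-7\theta n/4}$ times the latter solution to the former. Then $m_{n,j}\sim2^{-7\theta n/4}$.

The pairs $(\sv_{n,j},\sw_{n,j})$, $j\ge3$, satisfy separate linear equations. After multiplication by $e^{i\delta_j\rho_nt/2}$, their coefficients behave on $[-2\tau_n,0]$ as above, with a hyperbolic limit of rate greater than $\frac13$. Elsewhere the coefficients are antisymmetric up to a term with bounded integral. We solve on the left as before and continue forward. This gives the bound $2^{-2\theta n+o(n)}$ in the norm of \eqref{one}.

\smallskip
\noindent\underline{Step 3}: We join the blocks. By the scaling and phase symmetries of \eqref{model}, for $\kappa\in\C$ the function
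\[
(\Re\kappa)(H+sH')+i(\Im\kappa)(p,v_1,0,v_2,0,q)
\]
solves $y'=Ay$. Its first component tends to $\kappa$ at $-\infty$, and its last tends to $\kappa/\sqrt2$ at $+\infty$. Cut it off in the same way as $H$. It then solves the homogeneous block equation up to an error $O(2^{-n}|\kappa|)$ supported in $J_n$. Correct this error by \eqref{one}, and add the result, with $\kappa=\kappa_n$, to the $n$-th block.

The continuity of $y_{\su_{n+1}}$ at $b_{n+1}$ now reads
\[
\kappa_{n+1}=T_n\kappa_n+k_n,\qquad T_n=1+O(\tau_n2^{-n}),\qquad|k_n|\le2^{-7\theta n/4+o(n)}.
\]
Take the unique solution which tends to zero. It satisfies $|\kappa_n|\le2^{-7\theta n/4+o(n)}$. Hence $0\le m_{n,j}\le\eps_n$, and
\begin{equation}\label{fin}
|y_e|_I\le a_n2^{-7\theta n/4+o(n)}e^{-\sigma_n(\inf I)}\qquad(\gen e=n,\ \inf I\ge b_{n-1}).
\end{equation}

\smallskip
\noindent\underline{Step 4}: For $\gen e=n$ and $t\le b_{n-1}$, the equation is $\dot y_e=f_e$, and we integrate it backward. The weight of $e$ is constant for $t\le t_{n-1}$, by Proposition \ref{weight}(v). Together with \eqref{wsel} and \eqref{fin}, this gives
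\[
\|y\|_I\lesssim\sum_{n\ge n_0-1}2^{-3\theta n/4+o(n)}+\sum_{I'}[f]_{I'}
\]
for every $I$. The lemma follows.
\end{proof}

\section{Proof of the blow-up}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
Give $\mathcal K$ the topology of convergence of each $m_{n,j}$ and locally uniform convergence of each $y_e$ on $[b_{n_0},0)$. The set $\mathcal K$ is convex. It is compact by the theorems of Arzel\`a--Ascoli and Tychonoff, and Fatou's lemma.

Given $(m,y)\in\mathcal K$, form $\mathcal L$ and $f(m,y)$. Lemmas \ref{rest} and \ref{core} produce $(\widetilde m,\widetilde y)\in\mathcal K$ with
\[
\partial_t\widetilde y=\mathcal A\widetilde y+\mathcal B\widetilde m+\mathcal L\widetilde y+f(m,y).
\]

This map is continuous. Indeed, by \eqref{high} and Proposition \ref{weight}(i), on each $I$ the weight grows faster than every power of the frequency. So the series defining $f_e$ converge uniformly on $\mathcal K$, and each $f_e$ is continuous in $(m,y)$. The selected part of the output is continuous by dominated convergence in the proof of Lemma \ref{core}. The unselected part is continuous by compactness and the uniqueness in Lemma \ref{rest}.

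The Schauder--Tychonoff theorem gives a fixed point. It solves \eqref{eqy}, so $z=z^0+z^1+y$ solves \eqref{four}. Its coefficients decay faster than every power, locally uniformly in $t<0$. Thus it defines a smooth solution $U$ of \eqref{sys} on $[b_{n_0},0)\times\T^2$.

Choose $\vartheta\in(0,1)$ so small that $N_l^\vartheta\lesssim2^{l/4}$. Summing the Fourier coefficients, we get
\[
\|U(t)\|_{C^\vartheta}\lesssim2^{-n_0/4}+2^{-\theta n_0/2}.
\]
This proves (i) for large $n_0$. Also $T=|b_{n_0}|\to0$ as $n_0\to\infty$.

Let $t\in J_n$. As in Lemma \ref{bil}(ii), a mode $e$ of frequency $\xi$ satisfies $|\xi|/\varpi_t(e)\le\rho_n2^{-\theta n+o(n)}$. So $y$ contributes $o(\rho_n)$ to $\|\nabla U\|_{L^\infty}$. The contribution of $z^0+z^1$ is $O(\rho_n)$.

For the lower bound, note that $z^0_{\sw_{n-1,1}}(t)=a_n$. All other selected frequencies of type $w$ are at distance $\gtrsim N_{n-1}$ from $\zeta_{n-1,1}$. Test $\nabla w$ against $\chi(x)e^{-i\zeta_{n-1,1}\cdot x}$, where $\chi\in C_c^\infty(O)$ has integral one. For large $n$ this gives
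\[
\|\nabla w(t)\|_{L^1(O)}\gtrsim a_nN_{n-1}\sim\rho_n.
\]

Finally, $|t|\sim\tau_n/\rho_n$ and $\log(1/|t|)\sim n$ on $J_n$. Hence $\rho_n\sim|t|^{-1}\log^{9/8}(1/|t|)$. A translation in time gives (ii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ak} K. Akase, \emph{Local well-posedness for a system of quadratic derivative nonlinear Schr\"odinger equations}, SUT J. Math. {\bf 62} (2026), 63--110.

\bibitem{Ch1} X. Chen, \emph{Infinite cascades for the defocusing cubic half-wave equation on the torus}, arXiv:2609.24930.

\bibitem{Ch2} X. Chen, \emph{Infinite cascades for the defocusing cubic nonlinear Schr\"odinger equation on the square torus}, arXiv:2611.24906.

\bibitem{CL} X. Chen and E. Lenzmann, \emph{Finite-time blow-up for the Calogero--Sutherland derivative NLS on $\T$}, arXiv:2605.28789.

\bibitem{CC} M. Colin and T. Colin, \emph{On a quasilinear Zakharov system describing laser-plasma interactions}, Differential Integral Equations {\bf 17} (2004), 297--330.

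\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. {\bf 181} (2010), 39--113.

\bibitem{CM} D. C\'ordoba and L. Mart\'inez-Zoroa, \emph{Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,\frac12-\epsilon}\cap L^2$ force}, arXiv:2309.08495.

\bibitem{FS} J. Fr\"ohlich and T. Spencer, \emph{Absence of diffusion in the Anderson tight binding model for large disorder or low energy}, Comm. Math. Phys. {\bf 88} (1983), 151--184.

\bibitem{GG} F. Giuliani and M. Guardia, \emph{Sobolev norms explosion for the cubic NLS on irrational tori}, arXiv:2110.15845.

\bibitem{GK} M. Guardia and V. Kaloshin, \emph{Growth of Sobolev norms in the cubic defocusing nonlinear Schr\"odinger equation}, J. Eur. Math. Soc. {\bf 17} (2015), 71--149.

\bibitem{Ha} Z. Hani, \emph{Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal. {\bf 211} (2014), 929--964.

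\bibitem{HPTV} Z. Hani, B. Pausader, N. Tzvetkov, and N. Visciglia, \emph{Modified scattering for the cubic Schr\"odinger equation on product spaces and applications}, Forum Math. Pi {\bf 3} (2015), e4.

\bibitem{Hi} H. Hirayama, \emph{Well-posedness and scattering for a system of quadratic derivative nonlinear Schr\"odinger equations with low regularity initial data}, Commun. Pure Appl. Anal. {\bf 13} (2014), 1563--1591.

\bibitem{HI} H. Hirayama and M. Ikeda, \emph{Variational problems for the system of nonlinear Schr\"odinger equations with derivative nonlinearities}, arXiv:2307.00980.

\bibitem{HK} H. Hirayama and S. Kinoshita, \emph{Sharp bilinear estimates and its application to a system of quadratic derivative nonlinear Schr\"odinger equations}, Nonlinear Anal. {\bf 178} (2019), 205--226.

\bibitem{HKO21} H. Hirayama, S. Kinoshita, and M. Okamoto, \emph{Well-posedness for a system of quadratic derivative nonlinear Schr\"odinger equations in almost critical spaces}, J. Math. Anal. Appl. {\bf 499} (2021), 125028.

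\bibitem{HKO22} H. Hirayama, S. Kinoshita, and M. Okamoto, \emph{A remark on the well-posedness for a system of quadratic derivative nonlinear Schr\"odinger equations}, Commun. Pure Appl. Anal. {\bf 21} (2022), 3309--3334.

\bibitem{HKO} H. Hirayama, S. Kinoshita, and M. Okamoto, \emph{Well-posedness and ill-posedness for a system of periodic quadratic derivative nonlinear Schr\"odinger equations}, Pure Appl. Anal. {\bf 7} (2025), 359--412.

\bibitem{KP} N. Katz and N. Pavlovi\'c, \emph{Finite time blow-up for a dyadic model of the Euler equations}, Trans. Amer. Math. Soc. {\bf 357} (2005), 695--708.

\bibitem{Kim} T. Kim, \emph{Finite-time blowup in the inviscid GOY and Sabra models}, arXiv:2611.32870.

\bibitem{KO} T. Kondo and M. Okamoto, \emph{Non-existence of solutions to a system of quadratic derivative nonlinear Schr\"odinger equations}, arXiv:2611.13738.

\bibitem{Lin} X.-B. Lin, \emph{Using Melnikov's method to solve Silnikov's problems}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 116} (1990), 295--325.

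\bibitem{OS} T. Ozawa and H. Sunagawa, \emph{Small data blow-up for a system of nonlinear Schr\"odinger equations}, arXiv:1210.0606.

\bibitem{Pa} S. Palasek, \emph{Finite-time blow-up in an elementary model of the 3D Navier--Stokes equations}, arXiv:2605.13827.

\bibitem{Pal} K. J. Palmer, \emph{Exponential dichotomies and transversal homoclinic points}, J. Differential Equations {\bf 55} (1984), 225--256.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Tao} T. Tao, \emph{Finite time blowup for an averaged three-dimensional Navier--Stokes equation}, J. Amer. Math. Soc. {\bf 29} (2016), 601--674.

\bibitem{Zh} F. Zheng, \emph{Finite-time blowup of the Euler equation without forcing}, arXiv:2610.02509.
\end{thebibliography}
\end{document}
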